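\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,stmaryrd,enumerate,a4wide}

\newtheorem{open}{Open question}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{clm}[thrm]{Claim}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\mv}{\varepsilon}
\newcommand{\seg}[2]{\llbracket #1, #2 \rrbracket}
\newcommand{\lgr}[1]{\left| #1 \right|}
\newcommand{\mat}[1]{\N^{#1 \times #1}}
\newcommand{\free}[2]{\textup{\textsc{Free}}$(#1)\big[ #2 \big]$}
\newcommand{\fix}{\textup{\textsc{Fix}}}
\newcommand{\tta}{\mathtt{a}}
\newcommand{\ttb}{\mathtt{b}}
\newcommand{\ttc}{\mathtt{c}}
\newcommand{\ttd}{\mathtt{d}}
\newcommand{\ze}{\mathtt{0}}
\newcommand{\on}{\mathtt{1}}
\newcommand{\cala}{\mathcal{A}}
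\newcommand{\calb}{\mathcal{B}}
\newcommand{\caly}{\mathcal{Y}}

\begin{document}

\title{A short proof that semigroup freeness is undecidable for nine generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The freeness problem asks whether finitely many given elements of a semigroup satisfy no non-trivial equation.
Cassaigne and Nicolas showed that, for each fixed number $k \ge 13$ of elements, it is undecidable both for pairs of binary words and for three-by-three matrices over the naturals.
Their proof rests on the three-rule semi-Thue systems of Matiyasevich and S\'enizergues.

We $(i)$ prove their theorem by a short reduction from the halting problem for two-counter machines, using no other undecidability result, and $(ii)$ obtain it for every $k \ge 9$.
\end{abstract}

\section{Introduction} \label{sec:intro}

We write $\N$ for the set of non-negative integers and $\seg{m}{n}$ for the set of integers from $m$ to $n$.
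The free monoid over an alphabet $\Sigma$ is $\Sigma^\star$, its identity is $\mv$, and $\W \defeq {\{ \ze, \on \}}^\star$.
A word $w$ has length $\lgr{w}$ and contains $\lgr{w}_a$ occurrences of the letter $a$; its positions are numbered from $1$.
Pairs of words are multiplied componentwise.

\subsection{Freeness problems}

\begin{dfntn}
A subset $X$ of a semigroup $S$ is a \emph{code} if distinct non-empty finite sequences of elements of $X$ always have distinct products.
The problem \free{k}{S} takes as input a subset of $S$ with exactly $k$ elements and asks whether it is a code.
\end{dfntn}

The case $k \ge 13$ of the following statement is the theorem of Cassaigne and Nicolas \cite[Section~7]{CN}.

\begin{thrm} \label{th:main}
For every integer $k \ge 9$, both \free{k}{\W \times \W} and \free{k}{\mat{3}} are undecidable.
\end{thrm}

\subsection{Earlier work}

Freeness over $\mat{3}$ was shown to be undecidable by Klarner, Birget, and Satterfield \cite{KBS}; a gap in their argument is filled in \cite{BT}.
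Bounds on the number of generators were obtained in \cite{CHK,HHH,CN}.
The proof in \cite{CN} begins with the undecidability of accessibility for three-rule semi-Thue systems \cite{MS}, which is a substantial theorem in itself.
It continues with Claus's reduction to the Post correspondence problem (PCP) \cite{Claus}, and then with a mixed modification of the PCP \cite{CHK,HHH}.

Along this route, a generalized PCP with $n$ pairs costs $2n + 3$ generators.
One may therefore replace \cite{MS} with the undecidability of the PCP for five pairs, due to Neary \cite{Neary} (see also \cite{Halava}), or for four pairs, due to Halava and Salo \cite{HS}.
The latter gives $11$ generators.
However, both results require a simulation of Turing machines by cyclic tag systems, followed by a delicate simulation of those by binary tag systems.

\subsection{Contribution}

Our proof uses no form of the PCP and no universality theorem for tag systems.
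Its only external ingredient is Minsky's theorem on two-counter machines, in which the size of the machine is unrestricted.

\paragraph{Section~\ref{sec:counter}.}
A counter machine is rewritten as a Collatz-like recurrence.
This step is classical \cite{Minsky,Conway}.

\paragraph{Section~\ref{sec:fix}.}
Termination of the recurrence is expressed by one equation on words over three letters.
Following Neary \cite{Neary}, we interleave the whole program in a single word, which is read at regularly spaced positions.
Keeping a remainder in the reading offset goes back to Cocke and Minsky \cite{CM}; De Mol \cite{DeMol} used it for Collatz-like functions.
The simplification comes from a third letter, which is erased when read.
Padding with it has no effect, so the self-reproducing padding blocks of \cite{Neary,HS} are not needed.

\paragraph{Section~\ref{sec:three}.}
The equation is turned into a set of nine pairs of words.
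Instead of taking two copies of a PCP instance, we play two unrelated families against each other.
Three pairs write a word together with a mask, and three others check that the word fits the mask.
The separator that keeps the families apart is a standard device \cite{Claus,KBS}, and the count of three boundary generators is the same as in \cite{CN}.

\paragraph{Section~\ref{sec:high}.}
We draw the consequences for larger matrices.
This section is not needed for Theorem~\ref{th:main}.

\section{Counter machines} \label{sec:counter}

A \emph{two-counter machine} has states $0$, $1$, \ldots, $m - 1$, where $m \ge 2$, and two counters with values in $\N$.
Each non-zero state carries one instruction, which concerns one of the counters and is of one of two kinds:
\begin{itemize}
\item add $1$ to the counter and go to a prescribed state;
\item if the counter is zero then go to a prescribed state, and otherwise subtract $1$ from it and go to a second prescribed state.
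\end{itemize}

\begin{thrm}[Minsky {\cite[Chapter~14]{Minsky}}] \label{th:minsky}
It is undecidable whether a given two-counter machine, started in state $1$ with both counters zero, reaches state $0$.
\end{thrm}

\begin{dfntn}[Collatz system]
A \emph{Collatz system} consists of an integer $p \ge 2$, a number $n_0 \in \N$, and numbers $f_r$, $g_r \in \N$ for $r \in \seg{1}{p - 1}$.
It defines a sequence $n_0$, $n_1$, \ldots{} as follows.
Write $n_t = pq + r$ with $r \in \seg{0}{p - 1}$.
If $r = 0$ then $n_t$ is the last term; otherwise $n_{t + 1} \defeq f_r q + g_r$.
The system \emph{terminates} if the sequence is finite.
\end{dfntn}

\begin{lmm} \label{lem:collatz}
It is undecidable whether a given Collatz system terminates.
\end{lmm}

\begin{proof}
Given a machine with $m$ states, put $p \defeq 6m$.
Encode the configuration with state $s$ and counters $i$, $j$ by $mN + s$, where $N \defeq 2^i 3^j$.
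If $N = 6q + e$ with $e \in \seg{0}{5}$ then the code equals $pq + r$ with $r \defeq me + s \in \seg{0}{p - 1}$.
Thus $r$ determines $s$ and $e$, and $e$ tells which counters are zero.

If $s \ne 0$ then $r$ determines the next state $s'$ and the factor $\kappa \in \{ 1, 2, 3, \frac{1}{2}, \frac{1}{3} \}$ by which $N$ is multiplied.
Both $\kappa p$ and $\kappa e$ are integers, and the next code is
$$
m \kappa N + s' = (\kappa p) q + (m \kappa e + s') \, .
$$
Accordingly, put $f_r \defeq \kappa p$ and $g_r \defeq m \kappa e + s'$.
If $s = 0$ and $r \ne 0$, put $f_r \defeq g_r \defeq 0$.

Starting from $n_0 \defeq m + 1$, the sequence follows the computation and does not stop while the state is non-zero.
Once state $0$ is reached, the current term or the next one is a multiple of $p$.
So the lemma follows from Theorem~\ref{th:minsky}.
\end{proof}

\section{A fixed-point equation} \label{sec:fix}

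Let $\Gamma \defeq \{ \tta, \ttb, \ttc \}$.
Given an integer $\beta \ge 1$ and $x \in \Gamma^\star$, let $\sigma(x)$ be the word formed by the letters of $x$ at positions $\beta$, $2\beta$, $3\beta$, and so on.
Given $u \in \Gamma^\star$, let $h \colon \Gamma^\star \to \Gamma^\star$ be the morphism defined by
$$
h(\tta) \defeq \mv \, , \qquad h(\ttb) \defeq \tta \, , \qquad h(\ttc) \defeq u \, .
$$

\begin{dfntn}
The problem \fix{} takes as input $\beta \ge 1$ and $u$, $v \in \Gamma^\star$.
It asks whether some $x \in \Gamma^\star$, of length divisible by $\beta$, satisfies
$$
x = v \, h(\sigma(x)) \, .
$$
\end{dfntn}

We show in this section that \fix{} is undecidable.

\subsection{Storing a table in one word}

Let $T_0$, \ldots, $T_{\beta - 1}$ be words over $\{ \ttb, \ttc \}$.
For $w \in {\{ \ttb, \ttc \}}^\star$, the \emph{phase} of an occurrence of $\ttc$ in $w$ is the number of $\ttb$'s to its left, reduced modulo $\beta$.
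Let $\Theta(w)$ be obtained from $w$ by replacing each $\ttc$ of phase $z$ with $T_z$ and each $\ttb$ with $\mv$, simultaneously.
This is a variant of one pass of a cyclic tag system \cite{Cook}.

\begin{lmm} \label{lem:table}
From $T_0$, \ldots, $T_{\beta - 1}$, one can compute $u \in \Gamma^\star$ such that, for every $w \in {\{ \ttb, \ttc \}}^\star$,
$$
\lgr{h(w)} \equiv \lgr{w}_{\ttb} \pmod{\beta}
\qquad \text{and} \qquad
h(\sigma(h(w))) = h(\Theta(w)) \, .
$$
\end{lmm}

\begin{proof}
Append $\tta$'s to the words $T_z$ to obtain words $T'_z$ of a common length $K$.
Let $u$ be the word of length $K \beta$ whose letter at position $i \beta - z$ is the $i$th letter of $T'_z$, for all $i \in \seg{1}{K}$ and $z \in \seg{0}{\beta - 1}$.

The congruence holds because $\lgr{h(\ttb)} = 1$ and $\lgr{h(\ttc)} = K \beta$.
For the same reason, the copy of $u$ that comes from a $\ttc$ of phase $z$ is preceded in $h(w)$ by a number of letters congruent to $z$.
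From this copy, $\sigma$ therefore extracts exactly $T'_z$.
Outside the copies of $u$, all letters of $h(w)$ are $\tta$'s.
Hence $\sigma(h(w))$ is $\Theta(w)$ with some $\tta$'s inserted, and $h$ erases those.
\end{proof}

\subsection{Simulating a Collatz system}

Fix a Collatz system and put $\beta \defeq 4p$.
Define
$$
C \defeq \ttc \ttb^4 \, , \qquad
D \defeq \ttb \ttc \ttb^{\beta - 1} \, , \qquad
E \defeq \ttb^2 \ttc \ttb^{\beta - 2} \, , \qquad
F_r \defeq \ttb^3 \ttc \ttb^{\beta - 4r - 3}
$$
for $r \in \seg{1}{p - 1}$.
The table is given by $T_{4(p - 1)} \defeq D$ and
$$
T_{4r + 1} \defeq C^{f_r} \, , \qquad
T_{4r + 2} \defeq F_r \, , \qquad
T_{4r + 3} \defeq C^{g_r} E
$$
for $r \in \seg{1}{p - 1}$; all other entries are empty.
Put $F_0 \defeq \mv$.
To each term $n_t = pq + r$ of the sequence, with $r \in \seg{0}{p - 1}$, we attach the words
$$
L_t \defeq C^{n_t} E \qquad \text{and} \qquad M_t \defeq D^q F_r \, .
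$$
If $n_t$ is the last term, we also put $L_{t + 1} \defeq \mv$.
The next lemma says that one pass divides by $p$ and the following pass applies $q \mapsto f_r q + g_r$.

\begin{lmm} \label{lem:step}
For every term $n_t$, we have $\Theta(L_t) = M_t$ and $\Theta(L_t M_t) = M_t L_{t + 1}$, and $\beta$ divides $\lgr{L_t M_t}_{\ttb}$.
\end{lmm}

\begin{proof}
Read $L_t M_t = C^{n_t} E D^q F_r$ from left to right, counting the $\ttb$'s modulo $\beta$.
The $\ttc$ in the $i$th copy of $C$ has phase $4(i - 1) \bmod \beta$, so it yields $D$ if $p$ divides $i$, and $\mv$ otherwise.
Thus $C^{n_t}$ yields $D^q$ and leaves the count at $4r$.
Neither $E$ nor $D$ changes the count.
So $E$ yields $T_{4r + 2} = F_r$, which proves $\Theta(L_t) = M_t$, and each $D$ yields $T_{4r + 1}$.

If $r = 0$ then $T_{4r + 1}$, $F_r$, and $L_{t + 1}$ are empty and the count is $0$, as required.
If $r \ne 0$ then $D^q$ yields $C^{f_r q}$ and $F_r$ yields $T_{4r + 3} = C^{g_r} E$.
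Their product is $L_{t + 1}$, and the $\beta - 4r$ letters $\ttb$ of $F_r$ return the count to $0$.
\end{proof}

\begin{thrm} \label{th:fix}
The problem \fix{} is undecidable.
\end{thrm}

\begin{proof}
Given a Collatz system, take $\beta$ and the table as above, $u$ as in Lemma~\ref{lem:table}, and $v \defeq h(L_0)$.
By Lemma~\ref{lem:collatz}, it suffices to show that $(\beta, u, v)$ is a yes-instance iff the system terminates.

Put $\Psi(x) \defeq v \, h(\sigma(x))$.
By Lemma~\ref{lem:table}, $\Psi(h(w)) = h(L_0 \Theta(w))$ for every $w \in {\{ \ttb, \ttc \}}^\star$.
For each term $n_t$, put $H_t \defeq L_0 M_0 L_1 M_1 \dotsm L_t$.
Since $\Theta(w w') = \Theta(w) \Theta(w')$ whenever $\beta$ divides $\lgr{w}_{\ttb}$, Lemma~\ref{lem:step} gives $L_0 \Theta(H_t) = H_t M_t$ and $L_0 \Theta(H_t M_t) = H_t M_t L_{t + 1}$.
Therefore
\begin{equation} \label{eq:psi}
\Psi(h(H_t)) = h(H_t M_t)
\qquad \text{and} \qquad
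\Psi(h(H_t M_t)) = h(H_t M_t L_{t + 1}) \, .
\end{equation}

First, suppose that $n_t$ is the last term.
Then $L_{t + 1} = \mv$, so $h(H_t M_t)$ is a fixed point of $\Psi$.
Its length is divisible by $\beta$, by Lemmas~\ref{lem:table} and~\ref{lem:step}.

Second, suppose that the sequence is infinite and that $x = \Psi(x)$.
Then $h(H_0) = v$ is a prefix of $x$.
Since $\Psi$ preserves the prefix order, it maps prefixes of $x$ to prefixes of $x$.
By \eqref{eq:psi} and induction, every $h(H_t)$ is thus a prefix of $x$.
This is impossible, because $h(H_t)$ contains $t + 1$ disjoint copies of the non-empty word $h(E)$.
\end{proof}

\section{Pairs of words and three-by-three matrices} \label{sec:three}

Throughout this section, $(\beta, u, v)$ is an instance of \fix{} and $k \ge 9$.

\subsection{Masks}

For $m$, $w \in \W$, write $m \preceq w$ if the two words have the same length and $w$ has a $\on$ wherever $m$ has one.
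Define morphisms $\pi$, $\mu \colon \Gamma^\star \to \W$ by
$$
\pi(\tta) \defeq \on\ze\ze \, , \qquad
\pi(\ttb) \defeq \ze\on\ze \, , \qquad
\pi(\ttc) \defeq \ze\ze\on \, , \qquad
\mu(e) \defeq \ze^{3\beta - 3} \pi(e) \quad (e \in \Gamma) \, .
$$

\begin{clm} \label{clm:mask}
The triple $(\beta, u, v)$ is a yes-instance of \fix{} iff some $y \in \Gamma^\star$ satisfies
\begin{equation} \label{eq:mask}
\mu(y) \preceq \pi(v \, h(y)) \, .
\end{equation}
\end{clm}

\begin{proof}
For letters $e$, $e' \in \Gamma$, we have $\pi(e) \preceq \pi(e')$ iff $e = e'$.
Hence $\mu(y) \preceq \pi(x)$ holds iff $\lgr{x} = \beta \lgr{y}$ and $\sigma(x) = y$.
Apply this with $x = v \, h(y)$.
\end{proof}

\subsection{The generators}

Let $\Delta$ consist of $\ze$, $\on$, $\ttd$, $\#$, and $k - 9$ spare letters.
Define morphisms $\lambda$, $\rho \colon \W \to \Delta^\star$ by $\lambda(i) \defeq \ttd i$ and $\rho(i) \defeq i \ttd$ for $i \in \{ \ze, \on \}$.
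They satisfy $\lambda(m) \ttd = \ttd \rho(m)$ for all $m \in \W$.
Put
\begin{gather*}
\cala \defeq \{ (\ttd\ze, \ze), \ (\ttd\ze, \on), \ (\ttd\on, \on) \} \, , \qquad
\calb \defeq \{ (\rho\mu(e), \pi h(e)) : e \in \Gamma \} \, , \\
P \defeq (\#, \#) \, , \qquad
Q \defeq (\# \ttd, \# \pi(v)) \, , \qquad
R \defeq (\ttd \#, \#) \, .
\end{gather*}
Let $X$ consist of these nine pairs and of the pair $(o, o)$ for each spare letter $o$.
The submonoids generated by $\cala$ and by $\calb$ are
$$
\cala^\star = \{ (\lambda(m), w) : m \preceq w \}
\qquad \text{and} \qquad
\calb^\star = \{ (\rho\mu(y), \pi h(y)) : y \in \Gamma^\star \} \, .
$$

Call two pairs \emph{comparable} if, in each component, one of the two words is a prefix of the other.
The first components in $\calb$ are three distinct words of equal length, each beginning with $\ze$ or $\on$.
Inspection of the other pairs then shows that $X$ has exactly $k$ elements, and that $P$ and $Q$ are its only two distinct comparable elements.

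\begin{lmm} \label{lem:code}
The set $X$ is not a code iff some $y \in \Gamma^\star$ satisfies \eqref{eq:mask}.
\end{lmm}

\begin{proof}
If $y$ satisfies \eqref{eq:mask} then $U \defeq (\lambda\mu(y), \pi(v \, h(y)))$ lies in $\cala^\star$ and $V \defeq (\rho\mu(y), \pi h(y))$ lies in $\calb^\star$.
The equation $P U R = Q V P$ shows that $X$ is not a code.

Conversely, take two distinct sequences over $X$ with the same product, and cancel their common initial factors.
Neither sequence is exhausted, because all first components in $X$ are non-empty.
The two leading factors are now distinct and comparable, so they are $P$ and $Q$.
Write the equation as
$$
P \, U \, U' = Q \, V \, V' \, ,
$$
where $U$ is the longest run of factors from $\cala$ following $P$, and $V$ is the longest run of factors from $\calb$ following $Q$.
Any of $U$, $U'$, $V$, $V'$ may a priori be an empty product.
We have $U = (\lambda(m), w)$ with $m \preceq w$, and $V = (\rho\mu(y), \pi h(y))$ with $y \in \Gamma^\star$.

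Let $s$ and $t$ be the first components of $U'$ and $V'$.
The first component of the equation gives
$$
\lambda(m) \, s = \ttd \, \rho\mu(y) \, t = \lambda\mu(y) \, \ttd t \, .
$$
As the two runs are maximal, neither $s$ nor $\ttd t$ begins with $\ttd\ze$ or $\ttd\on$.
So $\lambda(m)$ and $\lambda\mu(y)$ both equal the longest prefix of the displayed word that lies in ${\{ \ttd\ze, \ttd\on \}}^\star$.
Hence $m = \mu(y)$ and $s = \ttd t$.

It follows that $U'$ begins with $R$, the only generator outside $\cala$ whose first component begins with $\ttd$.
Then $t$ begins with $\#$, so $V'$ begins with $P$ or $Q$.
The second component of the equation therefore begins both with $\# w \#$ and with $\# \pi(v \, h(y)) \#$.
Since $w$ and $\pi(v \, h(y))$ contain no $\#$, they are equal, and $m \preceq w$ is precisely \eqref{eq:mask}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{th:main}]
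The set $X$ is computable from $(\beta, u, v)$.
By Theorem~\ref{th:fix}, Claim~\ref{clm:mask}, and Lemma~\ref{lem:code}, \free{k}{\Delta^\star \times \Delta^\star} is undecidable.
An injective morphism preserves the cardinality of a set, and maps codes to codes and non-codes to non-codes.
So it remains to give computable injective morphisms
$$
\Delta^\star \times \Delta^\star \longrightarrow \W \times \W \longrightarrow \mat{3} \, .
$$
For the first, replace the letters of $\Delta$ with distinct binary words of equal length.
The second is the classical one \cite{Paterson,CHK}.
For a binary word $w = w_1 \dotsm w_n$, put $\nu(w) \defeq \sum_{i = 1}^n w_i 2^{i - 1}$, and map
$$
(w, w') \longmapsto
\begin{bmatrix}
2^{\lgr{w}} & 0 & \nu(w) \\
0 & 2^{\lgr{w'}} & \nu(w') \\
0 & 0 & 1
\end{bmatrix} \, .
$$
This is a morphism because $\nu(w z) = \nu(w) + 2^{\lgr{w}} \nu(z)$.
It is injective because $\lgr{w}$ and $\nu(w)$ determine $w$.
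\end{proof}

We have favored brevity over the smallest possible number of generators, which leaves:

\begin{open}
For which $k \in \seg{3}{8}$ is \free{k}{\W \times \W} decidable?
\end{open}

\section{Matrices of higher dimension} \label{sec:high}

Generators can be traded for dimension by a block construction from \cite[Section~8]{CN}, where it is attributed to Mazoit.
We include the argument for completeness; only the resulting bounds are new.

\begin{crllr} \label{cor:high}
Let $k \ge 1$ and $d \ge 2$ be integers with $kd \ge 8$.
Then \free{k + 1}{\mat{3d}} is undecidable.
\end{crllr}

\begin{proof}
We reduce from \free{kd + 1}{\mat{3}}.
Write an instance as
$$
X = \{ x \} \cup \{ y_{i, j} : i \in \seg{0}{d - 1}, \ j \in \seg{1}{k} \} \, ,
$$
and view the elements of $\mat{3d}$ as $d$-by-$d$ arrays of blocks.
Let $Z$ have identity blocks just above the diagonal, $x$ in the lower-left corner, and zeros elsewhere.
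Let $Y_j$ have $y_{0, j}$, \ldots, $y_{d - 1, j}$ down its first block column and zeros elsewhere.
The set $\caly \defeq \{ Z, Y_1, \dotsc, Y_k \}$ has $k + 1$ elements.

Let $\phi(M)$ be the upper-left block of $M$, and call $M$ \emph{thin} if it vanishes outside its first block column.
If $M$ and $M'$ are thin then $M M'$ is obtained by multiplying each block of $M$ on the right by $\phi(M')$.
In particular, $\phi$ is multiplicative on thin matrices.
For $q \in \N$ and $i \in \seg{0}{d - 1}$, the matrix $Z^{qd + i} Y_j$ is thin and $\phi(Z^{qd + i} Y_j) = x^q y_{i, j}$.
The substitution $Z^{qd + i} Y_j \mapsto x^q y_{i, j}$ is a bijection from the non-empty sequences over $\caly$ that do not end in $Z$ onto the non-empty sequences over $X$ that do not end in $x$.
It acts on their products as $\phi$.

A non-trivial equation over $\caly$, multiplied on the right by $Y_1$, thus gives one over $X$.
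Conversely, a non-trivial equation over $X$, multiplied on the right by $y_{0, 1}$, gives two distinct sequences over $\caly$ whose products $M$ and $M'$ are thin and satisfy $\phi(M) = \phi(M')$.
Then $Y_1 M = Y_1 M'$ is a non-trivial equation over $\caly$.
So $X$ is a code iff $\caly$ is, and Theorem~\ref{th:main} applies.
\end{proof}

Corollary~\ref{cor:high} contains all the undecidability bounds of \cite[Section~8]{CN}.
It also shows that \free{5}{\mat{6}}, \free{4}{\mat{9}}, \free{3}{\mat{12}}, and \free{2}{\mat{24}} are undecidable.

\end{document}
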